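\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Oscr{\mathscr{O}}
\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\CP{\mathbb{CP}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\title{Complete complex hypersurfaces \\ which are not Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32E05, 32Q28; secondary 32E30, 32H02, 32Q05}
\keywords{Complete complex submanifold; Stein manifold; holomorphic convexity;
bisectional curvature; labyrinth}

\begin{abstract}
We show that for every $n>1$ there is a bounded, complete, embedded complex
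hypersurface in $\C^{n+1}$ which is not holomorphically convex, and hence is not Stein.
Its universal covering is not holomorphically convex either. This gives in every dimension
$n>1$ a simply connected complete K\"ahler manifold with holomorphic bisectional
curvature at most $-1$ which carries a bounded strictly plurisubharmonic function but is
not Stein. We also show that every connected Stein surface in $\C^3$ can be approximated on
compact sets by complete non-Stein surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a complex submanifold of $\C^N$. Submanifolds in this paper are embedded and
locally closed, but they need not be closed. One calls $M$ {\em complete} if the Euclidean
metric induces a complete metric on it. Equivalently, every piecewise smooth path
$\gamma:[0,1)\to M$ which eventually leaves each compact subset of $M$
(a {\em divergent} path) has infinite length. The same terminology is used for immersions.
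A closed complex submanifold of $\C^N$ is both complete and Stein. The problem considered
here is whether completeness alone suffices: {\em is every complete complex submanifold of
$\C^N$ a Stein manifold?} Since the coordinate functions separate points, the issue is
holomorphic convexity. For Stein manifolds we refer to \cite{Forstneric2017E}.

This problem is part of the question of how far curvature determines function theory.
Grauert \cite{Grauert1956} showed that a complete K\"ahler manifold need not be Stein,
even if it is a domain in $\C^n$. However, complex submanifolds of $\C^N$ also have nonpositive
holomorphic bisectional curvature. By the extension theorems of Griffiths
\cite{Griffiths1971} and Shiffman \cite{Shiffman1971}, the answer to our problem is
therefore affirmative if $M$ is biholomorphic to a domain in a Stein manifold. Wu proved that a
simply connected complete K\"ahler manifold of nonpositive sectional curvature is Stein
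(see \cite{GreeneWu1971}), and Yau \cite[Problem 35]{Yau1982} asked whether the same holds
for negative bisectional curvature. Forty years later, Mohsen \cite{Mohsen2022} found
compact simply connected manifolds of negative bisectional curvature. These are
not Stein, but they are trivially holomorphically convex. To our knowledge, it
remained open whether the manifolds in Yau's problem are always holomorphically convex,
and whether they are Stein in the absence of compact subvarieties of positive dimension.

Complete submanifolds which are far from being closed have been studied in connection with
Yang's question \cite{Yang1977} on the existence of bounded ones. Jones \cite{Jones1979}
found complete bounded discs, Alarc\'on and Forstneri\v c \cite{AF2013} treated all
bordered Riemann surfaces, and Drinovec Drnov\v sek \cite{Drinovec2015} embedded strictly
pseudoconvex domains completely into balls of high dimension. Globevnik
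\cite{Globevnik2015,Globevnik2016} obtained complete closed hypersurfaces in all
pseudoconvex domains of $\C^N$, $N>1$, by making them avoid a labyrinth.
Alarc\'on, Globevnik, and L\'opez \cite{AGL2019} moved hypersurfaces off labyrinths by
holomorphic automorphisms, and Alarc\'on and Forstneri\v c \cite{AF2024} carried both methods
to Stein manifolds, where they constructed complete nonsingular foliations.
See the survey \cite{Alarcon2022}. Recently, Broder and Gaussier \cite{BroderGaussier2026}
used complete bounded immersions to obtain complete K\"ahler metrics of
bisectional curvature $\le -1$ on polydiscs. The complete submanifolds in all these
results are Stein.

Our first main result answers the problem in the negative.

\begin{theorem}\label{th:main}
For every $n>1$ there is a connected, bounded, complete complex hypersurface
$M\subset\C^{n+1}$ which is not holomorphically convex and does not admit a
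plurisubharmonic exhaustion function. In particular, $M$ is not Stein.
\end{theorem}

The hypersurface is smooth and embedded. The condition $n>1$ is necessary since
open Riemann surfaces are Stein. Our second main result settles both of the above variants of
Yau's problem.

\begin{theorem}\label{th:curvature}
For every $n>1$ there is a simply connected complex manifold of dimension $n$ which
admits a complete bounded holomorphic immersion into $\C^{n+1}$ and a complete K\"ahler
metric of holomorphic bisectional curvature $\le -1$, but is not holomorphically convex.
\end{theorem}

Such a manifold has a bounded strictly plurisubharmonic function, so it contains no compact
subvarieties of positive dimension. Both theorems are proved in Section \ref{sec:proofs}.

By a {\em closed disc} $\Delta$ in a complex manifold we mean the image of the closed
unit disc $\overline\D\subset\C$ under a holomorphic embedding of a neighbourhood of
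$\overline\D$, and $b\Delta$ denotes the image of the unit circle.

\begin{definition}\label{def:escaping}
A complex manifold {\em has escaping discs} if it contains closed discs
$\Sigma_1,\Sigma_2,\ldots$ such that $\bigcup_j b\Sigma_j$ is relatively compact while
$\bigcup_j\Sigma_j$ is not.
\end{definition}

By the maximum principle, such a manifold is not holomorphically convex and has no
plurisubharmonic exhaustion function. We shall deduce Theorems \ref{th:main} and
\ref{th:curvature} from the following approximation result, proved in
Section \ref{sec:surface}.

\begin{theorem}\label{th:surface}
Let $W\subset\C^3$ be a connected Stein submanifold of dimension two, let $A\subset W$ be
compact, and let $\epsilon>0$. The $\epsilon$-neighbourhood of $W$ in $\C^3$ contains a
connected complete complex submanifold $M$ of dimension two with the following properties.
\begin{enumerate}[\rm (i)]
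\item There is a holomorphic embedding of a neighbourhood of $A$ in $W$ into $M$
which is $\epsilon$-close to the inclusion in $\C^3$.
\item $M$ is the union of an increasing sequence of Stein domains.
\item Both $M$ and its universal covering have escaping discs.
\end{enumerate}
\end{theorem}

Non-Stein increasing unions of Stein manifolds were discovered by Forn\ae ss
\cite{Fornaess1976,Fornaess1977}; see also Wold \cite{Wold2010}. The idea of
producing a noncompact hull by infinitely many modifications comes from Forn\ae ss's examples.
Taking $W$ bounded in Theorem \ref{th:surface}, we see that this phenomenon also occurs
among complete Kobayashi hyperbolic manifolds whose points are separated by
bounded holomorphic functions.

The difficulty is to reconcile escaping discs with completeness. Labyrinths are normally
placed outside the hull of the compact set to be preserved, whereas escaping discs lie in
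the hull of a fixed compact set. We place a small labyrinth inside this hull, around a
pole of a meromorphic function. Following the idea of \cite{AGL2019} and
\cite[Lemma 3.1]{AF2024}, we move a complex line off the labyrinth by automorphisms.
The twisted line then determines an affine modification of the surface
(cf.\ \cite{KalimanZaidenberg1999}) which deletes the labyrinth. In the new surface
there is again a pole in the hull, but it can only be reached by long paths.

We must also push the rest of the boundary far away, without creating new sheets which
could accumulate on the part already constructed. We use the following notions.
A {\em Stein hypersurface} is a complex submanifold of codimension one in
$\C^{n+1}$ which is a Stein manifold; it need not be connected.

\begin{definition}\label{def:replacement}
Let $A$ be a compact set in a Stein hypersurface $W\subset\C^{n+1}$.
\begin{enumerate}[\rm (a)]
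\item The set $A$ is {\em $\omega$-deep} in $W$ if the paths in $W$ of length at most
$\omega$ which start in $A$ are all contained in one compact subset of $W$.
\item An {\em $\epsilon$-replacement} of $(W,A)$ is a pair $(W',p)$, where
$W'\subset\C^{n+1}$ is a Stein hypersurface and $p:W'\to W$ is a holomorphic map such that
$|p(y)-y|<\epsilon$ for all $y\in W'$ and $p:p^{-1}(U)\to U$ is biholomorphic for some
open neighbourhood $U\subset W$ of $A$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:deep}
Let $A$ be a compact set in a Stein hypersurface $W\subset\C^{n+1}$. For all
$\epsilon,\omega>0$ there is an $\epsilon$-replacement $(W',p)$ of $(W,A)$ such that
$p^{-1}(A)$ is $\omega$-deep in $W'$.
\end{theorem}

This is proved in Section \ref{sec:deep}. It is essential for our purpose that $A$ need
not be polynomially convex and that the normal bundle of $W$ may be nontrivial.

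Our method gives little control of the topology. We do not know whether the
manifolds in Theorems \ref{th:main} and \ref{th:curvature} can be chosen contractible.

\section{Proof of Theorem \ref{th:deep}}\label{sec:deep}

Paths are piecewise smooth, lengths are Euclidean, $\B^m$ is the open unit ball of $\C^m$,
and $\langle\cdot,\cdot\rangle$ is the Hermitian product. We use Cartan's Theorems A and B
and the Oka--Weil theorem for sections of vector bundles in their standard forms, as well as
the fact that a compact $\Oscr(X)$-convex set in a Stein manifold $X$ has a basis of compact
$\Oscr(X)$-convex neighbourhoods; see \cite[Chapter 2]{Forstneric2017E}. A holomorphic line
bundle on a Stein manifold is generated by finitely many sections. By Sard's theorem,
every holomorphic section can therefore be approximated, uniformly on compacts, by
holomorphic sections transverse to the zero section.

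The following labyrinths are those of Alarc\'on, Globevnik, and L\'opez \cite{AGL2019}.
We include the construction in order to record the properties that we need.

\begin{lemma}\label{lem:labyrinth}
Given $m\ge1$ and $\Lambda,\eta>0$, there are compact convex sets
$\Gamma_1,\ldots,\Gamma_k\subset\B^m\setminus\frac12\overline\B^m$ of diameter $<\eta$ and
complex affine functions $\ell_1,\ldots,\ell_k$ on $\C^m$ such that, with
$\Gamma=\bigcup_i\Gamma_i$, the following hold:
\begin{enumerate}[\rm (a)]
\item $\Re\ell_i>0$ on $\Gamma_i$, and $\Re\ell_i<0$ on
$\frac12\overline\B^m\cup\Gamma_1\cup\cdots\cup\Gamma_{i-1}$;
\item every path in $\C^m\setminus\Gamma$ from $\frac12\overline\B^m$ to
$\C^m\setminus\B^m$ has length $>\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta\cdot e=\Re\langle\zeta,e\rangle$. Let $t>0$ be small, and let $S$ be a maximal
set of unit vectors with mutual distances $\ge t$. Comparing volumes shows that at most $J=J(m)$
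points of $S$ lie within distance $12t$ of any given point. Hence, $S$ splits into
sets $S_1,\ldots,S_J$ in each of which the mutual distances exceed $12t$. Set
$S_{j+J}=S_j$ and $r_j=\frac12+10jt^2$, and let $\kappa$ be the largest integer with
$r_{\kappa(J+1)}\le1$. The sets $\Gamma_i$ are the flat balls
\[
	T(j,e)=\{\zeta:\ \zeta\cdot e=r_j,\ |\zeta-r_je|\le3t\},
	\qquad 1\le j<\kappa(J+1),\ \ e\in S_j,
\]
listed so that $j$ is nondecreasing. On $T(j,e)$ we have $r_j^2\le|\zeta|^2\le r_j^2+9t^2$,
and hence $r_j\le|\zeta|<r_{j+1}$. If $\zeta\in T(j,e')$ satisfies $\zeta\cdot e\ge r_j$
for some $e\in S_j$, then $|\zeta-r_je|^2\le9t^2$, so $|e-e'|\le12t$ and $e=e'$.
Thus, (a) holds for $T(j,e)$ with the function $\langle\zeta,e\rangle-c$, where $c$ is
slightly smaller than $r_j$.

A path as in (b) contains $\kappa$ nonoverlapping arcs, going from $\{|\zeta|=r_a\}$
to $\{|\zeta|=r_{a+J+1}\}$ for $a=0,J+1,\ldots,(\kappa-1)(J+1)$. Suppose that one of them
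has length $<t$. By the maximality of $S$, there is $e\in S$ such that
$|\zeta-r_ae|<2t$ on this arc. Pick $j\in\{a+1,\ldots,a+J\}$ with $e\in S_j$. At the initial
point we have $\zeta\cdot e\le r_a<r_j$. At the final point,
\[
	\zeta\cdot e=\frac{|\zeta|^2+r_a^2-|\zeta-r_ae|^2}{2r_a}\ge|\zeta|-4t^2>r_j.
\]
So the arc contains a point with $\zeta\cdot e=r_j$. This point satisfies
$|\zeta-r_je|\le|\zeta-r_ae|<2t$ and hence belongs to $T(j,e)$, a contradiction.
Thus, the path has length $\ge\kappa t$. Since $\kappa t\to\infty$ as $t\to0$, the lemma
holds for small $t$.
\end{proof}

Next, we fix the notation for tubes. Let $W\subset\C^{n+1}$ be a Stein hypersurface.
By Theorem B, there is a holomorphic line subbundle $\nu\subset W\times\C^{n+1}$ complementary
to $TW$. Given a Stein open set $W_0\Subset W$ and $\delta>0$, the manifold
\[
	X(\delta)=\{(x,u)\in\nu:\ x\in W_0,\ |u|<\delta\}
\]
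is closed in $W_0\times\delta\B^{n+1}$, so it is Stein. If $\delta$ is small, as we always
assume, then the map $(x,u)\mapsto x+u$ is biholomorphic on a neighbourhood of the
closure of $X(\delta)$ in $\nu$. We identify $X(\delta)$ with its image in $\C^{n+1}$ and call
it the {\em tube of radius $\delta$ over $W_0$}. The projection $\pi(x,u)=x$ is holomorphic,
and $u(y)=y-\pi(y)$ is a holomorphic section of $\pi^*\nu$.

As in the proof of \cite[Theorem 1.1]{AF2024}, we shall pull back a labyrinth by a proper
embedding of a Stein manifold, in this case a tube. We then cut the tube so that no new
sheets appear over $A$. This leaves a short way to the boundary, but a path
using it has to travel away from $A$ and then almost all the way back.

\begin{lemma}\label{lem:deeper}
Let $A$ be a compact $\Oscr(W)$-convex set which is $\omega$-deep in a Stein hypersurface
$W$, where $\omega>0$. For every $\epsilon>0$ there is an $\epsilon$-replacement $(W',p)$ of
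$(W,A)$ such that $p^{-1}(A)$ is $\frac32\omega$-deep in $W'$.
\end{lemma}

\begin{proof}
Let $d(x)$ be the minimum of $\omega$ and the intrinsic distance in $W$ from $x$ to $A$.
The set $\{d<\omega\}$ is relatively compact in $W$. Choose compact $\Oscr(W)$-convex sets
$A_1,B$ and a Stein open set $W_0$ with
\[
	A\subset\mathring A_1,\qquad A_1\subset\{d<\omega/10\},\qquad
	\{d<\omega\}\subset B\subset W_0\Subset W.
\]
Let $X=X(2\delta)$ be the tube over $W_0$, where $\delta<\epsilon$ is so small that
\begin{equation}\label{eq:length}
	\mathrm{length}(\gamma)\ge|d(\pi(y_0))-d(\pi(y_1))|-\omega/10
\end{equation}
for every path $\gamma$ in $X$ of length $\le2\omega$ with endpoints $y_0,y_1$.
To see that this is possible, let $\varpi$ be the smooth orthogonal retraction to $W$ of a
neighbourhood of $\overline W_0$ in $\C^{n+1}$. As $\delta\to0$, the supremum on $X$ of the
norm of its differential tends to $1$, and $\sup_X|d\circ\varpi-d\circ\pi|$ tends to $0$.
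Since $d$ is $1$-Lipschitz along paths in $W$, \eqref{eq:length} follows.

Let $C$ be the $\Oscr(X)$-hull of the compact set
\begin{equation}\label{eq:set}
	B\cup\{y\in\pi^{-1}(A_1):\ |u(y)|\le\delta\}.
\end{equation}
Then $C$ is compact and $|u|\le\delta$ on $C$. If $y\in C$ and $|u(y)|=\delta$, then
$\pi(y)\in A_1$. Otherwise, take $f\in\Oscr(W)$ with $|f|\le1$ on $A_1$ and $|f(\pi(y))|>1$.
The holomorphic function $(f\circ\pi)\langle u,u(y)\rangle$ has modulus $\le\delta^2$ on the set
\eqref{eq:set} and modulus $>\delta^2$ at $y$, a contradiction. Therefore,
\[
	V=\{|u|<\delta\}\cup\{d\circ\pi<\omega/10\}
\]
is an open neighbourhood of $C$ in $X$.

Take a proper holomorphic embedding $G_0$ of $X$ into a Euclidean space with $|G_0|<1/4$ on
$C$. There are $f_1,\ldots,f_l\in\Oscr(X)$ such that $\max_i|f_i|<1$ on $C$ and
$\max_i|f_i|>1$ on the compact set $\{|G_0|\le1\}\setminus V$. For large $N$, the proper
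embedding $G=(G_0,f_1^N,\ldots,f_l^N):X\to\C^m$ satisfies $|G|<1/2$ on $C$ and $|G|>1$ on
$X\setminus V$. Set $C_0=\{|G|\le1/2\}$ and $C_1=\{|G|\le1\}\subset V$. By compactness, there
are numbers $0<\delta_1<\delta_2<\delta$ such that
\begin{gather}
	\{y\in\pi^{-1}(B):\ |u(y)|\le\delta_1\}\subset C_0, \label{eq:delta1}\\
	|u|\le\delta_2\ \ \text{on}\ \ C_1\cap\{d\circ\pi\ge\omega/10\}. \label{eq:delta2}
\end{gather}

Let $\Gamma\subset\C^m$ be given by Lemma \ref{lem:labyrinth}. The differential of $G$ is
bounded on $C_1$. So, if $\Lambda$ is large, every path in $X\setminus G^{-1}(\Gamma)$ from
$C_0$ to $X\setminus C_1$ has length $>2\omega$. If $\eta$ is small, then for every $i$ there
is a holomorphic section $s_i$ of $\pi^*\nu$ on $X$ without zeros on $G^{-1}(\Gamma_i)$. This
follows from Theorem A, since $G$ is a homeomorphism of the compact set $C_1$ onto its image.
Consider the section
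\[
	s=u+\sum_{i=1}^k e^{N_i\,\ell_i\circ G}s_i .
\]
As $N_i\to\infty$, the $i$-th term of the sum tends uniformly to infinity on
$G^{-1}(\Gamma_i)$ and to zero on $C_0\cup G^{-1}(\Gamma_1\cup\cdots\cup\Gamma_{i-1})$.
Choosing $N_1,\ldots,N_k$ successively, we ensure that
\begin{equation}\label{eq:s}
	|s-u|<\delta_1\ \text{on}\ C_0,\qquad s\ne0\ \text{on}\ G^{-1}(\Gamma).
\end{equation}
After a small perturbation, $s$ is also transverse to the zero section. Then
$W'=\{s=0\}\cap X(\delta)$ is a Stein hypersurface. Let $p=\pi|_{W'}$, so that
$|p(y)-y|<\delta<\epsilon$. For $x\in A_1$, the disc $\{|u|\le\delta\}$ in the fibre over $x$
lies in $C_0$. By \eqref{eq:s} and Rouch\'e's theorem, $s$ has exactly one zero in this disc,
counted with multiplicity, and $|u|<\delta_1$ there. Hence, $p$ is biholomorphic over
$\mathring A_1$ and $p^{-1}(A)\subset C_0\cap\{|u|<\delta_1\}$.

Let $\gamma$ be a path in $W'$ of length $\le\frac32\omega$ starting at
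$y_0\in p^{-1}(A)$. It avoids $G^{-1}(\Gamma)$, so it stays in $C_1$. Suppose that it reaches
a point $y_2$ with $|u(y_2)|>\delta_2$. By \eqref{eq:delta2} we have
$d(\pi(y_2))<\omega/10$. Before reaching $y_2$, the path passes through a point $y_1$ with
$|u(y_1)|=\delta_1$. Since $s(y_1)=0$, \eqref{eq:s} shows that $y_1\notin C_0$. By
\eqref{eq:delta1} we get $\pi(y_1)\notin B$, and hence $d(\pi(y_1))=\omega$. Applying
\eqref{eq:length} to the arcs from $y_0$ to $y_1$ and from $y_1$ to $y_2$ gives
$\mathrm{length}(\gamma)\ge\frac9{10}\omega+\frac8{10}\omega$, a contradiction. Thus,
$\gamma$ lies in the compact subset $C_1\cap\{s=0\}\cap\{|u|\le\delta_2\}$ of $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deep}]
Passing to the hull, we may assume that $A$ is $\Oscr(W)$-convex. Being compact, it is
$\omega_0$-deep for some $\omega_0>0$. If $(W',p)$ is an $\epsilon'$-replacement of $(W,A)$,
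then $A'=p^{-1}(A)$ is compact and $\Oscr(W')$-convex. If furthermore $(W'',p')$ is an
$\epsilon''$-replacement of $(W',A')$, then $(W'',p\circ p')$ is an
$(\epsilon'+\epsilon'')$-replacement of $(W,A)$. It therefore suffices to choose $k\ge1$ with
$(3/2)^k\omega_0\ge\omega$ and apply Lemma \ref{lem:deeper} $k$ times, with
$\epsilon/k$ in place of $\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{th:surface}}\label{sec:surface}

We first need a version of \cite[Lemma 3.1]{AF2024} for a line, with additional
control of its image away from the labyrinth. For this reason we use polynomial shears,
treating one piece of the labyrinth at a time as in \cite{AGL2019}. Write
$\zeta=(z,w)\in\C^2$. A {\em coordinate polynomial} is a component of a polynomial
automorphism of $\C^2$.

\begin{lemma}\label{lem:twist}
Let $0<a<1$, and let $\Gamma\subset\C^2$ be a labyrinth from Lemma \ref{lem:labyrinth},
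dilated by the factor $a/4$. There are a number $b\in(a/2,a)$ and a coordinate polynomial $P$
with $P(0)=0$ which has no zeros on $\Gamma\cup\{|z|\le1,\ |w|=b\}$.
\end{lemma}

\begin{proof}
We keep the notation $\Gamma_i,\ell_i$ after the dilation. Let $P_0=w$. Suppose that
$P_{i-1}$ is a coordinate polynomial which vanishes at $0$ and has no zeros on
$\Gamma_1\cup\cdots\cup\Gamma_{i-1}$. Condition (a) in Lemma \ref{lem:labyrinth} is stable
under small perturbations of $\ell_i$. So we may assume that the kernel of the linear part of
$\ell_i$ is spanned by a vector $v$ at which the top degree homogeneous part of $P_{i-1}$
does not vanish. Then $P_{i-1}(\zeta+cv)\ne0$ for all $\zeta\in\Gamma_i$ and all $c\in\C$ of
sufficiently large modulus. For large $N$, the function $e^{N\ell_i}-e^{N\ell_i(0)}$ is
arbitrarily large on $\Gamma_i$ and arbitrarily small on the previous pieces. The same holds for
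$g\circ\ell_i$, where $g$ is a Taylor polynomial of high degree of
$\tau\mapsto e^{N\tau}-e^{N\ell_i(0)}$ at $\tau=\ell_i(0)$. Hence,
\[
	P_i(\zeta)=P_{i-1}\bigl(\zeta+g(\ell_i(\zeta))v\bigr)
\]
is a coordinate polynomial which vanishes at $0$ and has no zeros on
$\Gamma_1\cup\cdots\cup\Gamma_i$. After $k$ steps we get $P_k$ without zeros on $\Gamma$.

Write $P_k=\sum_{j=0}^hc_j(w)z^j$ with $c_h\not\equiv0$, and choose $b\in(a/2,a)$ such that
$c_h$ has no zeros on $\{|w|=b\}$. Then $P_k(z,w)\ne0$ whenever $|w|=b$ and $|z|$ is large
enough. We have $|2w/a|<1/2$ on $\Gamma$ and $|2w/a|>1$ on $\{|w|=b\}$. Therefore,
$P(z,w)=P_k\bigl(z+(2w/a)^N,w\bigr)$ satisfies the lemma for large $N$.
\end{proof}

The induction will involve the following objects. A {\em pole} of a holomorphic map $\phi$ to
$\CP^1=\C\cup\{\infty\}$ is a point of $\phi^{-1}(\infty)$.

\begin{definition}\label{def:marked}
A {\em marked surface} $(W,D,K,\phi,\Delta)$ consists of a Stein hypersurface
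$W\subset\C^3$, a connected Stein open set $D\Subset W$, an open set $K\subset D$, a holomorphic
map $\phi:W\to\CP^1$ without poles on $\overline D$, and an $\Oscr(W)$-convex closed disc
$\Delta\subset W$ which contains a pole of $\phi$ and satisfies $b\Delta\subset K$.
\end{definition}

The next lemma is the main step. It splits $\Delta$ into a disc $\Sigma$ which will be
kept in the limit surface, and a disc $\Delta'$ with a distant pole, which allows the process to
continue.

\begin{lemma}\label{lem:main}
Given a marked surface $(W,D,K,\phi,\Delta)$ and $\epsilon>0$, there are an
$\epsilon$-replacement $(W',p)$ of $(W,\overline D)$, a marked surface
$(W',D',K',\phi',\Delta')$ with $K'=p^{-1}(K)$, and a closed disc $\Sigma\subset D'$ such that
\begin{enumerate}[\rm (a)]
\item $p^{-1}(\overline D)$ is contained in $D'$ and is $1$-deep in $D'$,
\item $b\Sigma\subset K'$, and the loop $p(b\Sigma)$ is homotopic to $b\Delta$ in $K$, and
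\item $\Sigma\not\subset p^{-1}(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in four steps.

\smallskip
\noindent{\em Step 1: a labyrinth around a pole.}
Multiplying $\phi$ by a constant, we may assume that $|\phi|<1$ on $\overline D$.
A locally closed Stein submanifold has a neighbourhood biholomorphic to a neighbourhood of the
zero section in its normal bundle \cite[Theorem 3.3.3]{Forstneric2017E}, and line bundles on
a disc are trivial. Hence, there are holomorphic coordinates $\zeta=(z,w)$ which map a
neighbourhood $U\subset W$ of $\Delta$ onto a product of two discs, such that
$\Delta=\{|z|\le1,\ w=0\}$ and the origin is a pole of $\phi$. Choose a compact
$\Oscr(W)$-convex neighbourhood $Q'\subset U$ of $\Delta$. After rescaling $w$, there is
$r_0\in(0,1)$ such that
\[
	Q:=\{|z|\le1,\ |w|\le1\}\subset Q',\qquad \{r_0\le|z|\le1,\ |w|\le1\}\subset K.
\]
Pick $a\in(0,r_0)$ such that $|\phi|>1$ on $Q_a=\{|z|\le a,\ |w|\le a\}$. In particular,
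$Q_a\cap\overline D=\varnothing$. Let $B=\{|\zeta|<a/8\}$.

Fix a tube $X$ of radius $\delta<\epsilon/2$ over a Stein open set $W_0\Subset W$ containing
$\overline D\cup Q$, with $\nu,\pi,u$ as in Section \ref{sec:deep}. The differential of
$\zeta\circ\pi$ is bounded on $\pi^{-1}(Q)$. So Lemma \ref{lem:labyrinth}, after a dilation
by $a/4$, gives a labyrinth $\Gamma\subset\{a/8<|\zeta|<a/4\}$ with the following property:
\begin{equation}\label{eq:far}
	\begin{array}{c}
	\text{every path in $X\setminus\pi^{-1}(\Gamma)$ from $\pi^{-1}(W_0\setminus Q_a)$}\\
	\text{to $\pi^{-1}(B)$ has length $>2$.}
	\end{array}
\end{equation}

\smallskip
\noindent{\em Step 2: two discs avoiding the labyrinth.}
Let $P$ and $b$ be given by Lemma \ref{lem:twist}. The closed curve $Z=\{P=0\}\subset\C^2$ is
biholomorphic to $\C$, contains the origin, and misses $\{|z|\le1,\ |w|=b\}$. In particular,
$z$ is nonconstant on $Z$. Choose a regular value $r\in(r_0,1)$ of $|z|$ on $Z$. The compact
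set $Z\cap\{|z|\le r,\ |w|\le b\}$ has smooth real analytic boundary in $Z$, contained in
$\{|z|=r\}$. By the maximum principle, its complement in $Z\cong\C$ has no bounded components.
Hence, its components are closed discs. Let $\Delta_0$ be the one containing the origin, and let
$\Sigma_0=\{|z|\le r,\ w=b\}$. These are disjoint closed discs in $\mathring Q$ with
boundaries in $K$. The polynomial $\rho_0=(w-b)P$ vanishes on both of them, has nonzero
differential at each of their points, and has no zeros on $\Gamma$.

Trivializing $\nu$ over $U$, we regard $\rho_0$ as a section of $\nu$. We approximate it on
$Q'$ by a holomorphic section $\rho$ of $\nu$ on $W$ which is transverse to the zero section.
Then $R=\{\rho=0\}$ is a smooth closed complex curve in $W$. If the approximation is close
enough, then $R\cap\Gamma=\varnothing$, and by the implicit function theorem $R$ contains
disjoint closed discs $\Sigma_*,\Delta_*\subset Q$, close to $\Sigma_0$ and $\Delta_0$, with
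the following properties:
\begin{itemize}
\item $b\Sigma_*\cup b\Delta_*\subset K$, and $b\Sigma_*$ is homotopic to $b\Delta$ in $K$;
\item $\Sigma_*$ meets $Q_a$, since $(0,b)\in\Sigma_0\cap\mathring Q_a$;
\item $\Delta_*$ contains a pole $q\in B$ of $\phi$.
\end{itemize}
The last property follows from Hurwitz's theorem applied to $1/\phi$. Indeed,
$\phi|_{\Delta_0}$ is infinite at the origin and finite on $b\Delta_0$, so it is nonconstant.

\smallskip
\noindent{\em Step 3: deleting the labyrinth.}
For an integer $N\ge2$, define a closed subset $Y$ of $X$ by the equations
\[
	u=\phi(x)^N\rho(x)\ \ \text{where}\ \phi(x)\ne\infty,\qquad
	\phi(x)^{-N}u=\rho(x)\ \ \text{where}\ \phi(x)\ne0,
\]
which are equivalent on their common domain. Over $\{\phi\ne\infty\}$, the set $Y$ is an open
part of a graph. At a point of $Y$ lying over a pole we have $\rho=0$, and the differential of
$\phi^{-N}u-\rho$ equals $-d\rho\ne0$. Thus, $Y$ is a smooth closed hypersurface in $X$, and
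hence it is Stein. We have $|\phi|<1$ on $\overline D$, while $|\phi|>1$ and $\rho\ne0$ on
$\Gamma$. So we can fix $N$ such that $|\phi^N\rho|<\delta$ on $\overline D$ and
$\delta|\phi|^{-N}<|\rho|$ on $\Gamma$. Then $(Y,\pi|_Y)$ is an $\epsilon/2$-replacement of
$(W,\overline D)$, and
\begin{equation}\label{eq:avoid}
	Y\cap\pi^{-1}(\Gamma)=\varnothing.
\end{equation}

The surface $Y$ contains $R\cap W_0$ (on which $u=0$) as a closed complex curve. The
complement of the disc $\Delta_*$ in this open Riemann surface has no relatively compact
components. By Runge's theorem and Theorem B, $\Delta_*$ is therefore $\Oscr(Y)$-convex.

Since $\phi(q)=\infty$ and $\rho(q)=0$, the whole fibre $E=\pi^{-1}(q)\cong\D$ is also a
closed complex curve in $Y$. It meets $\Delta_*$ at $q$, and it is disjoint from $\Sigma_*$ and
from $\pi^{-1}(\overline D)$. Let $\sigma$ be a holomorphic section of a line bundle on $Y$
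with divisor $E$. This bundle is trivial over $E$, so by Theorem B it has a holomorphic
section $\tau$ on $Y$ without zeros on $E$. Hence, $\psi=\tau/\sigma:Y\to\CP^1$ is a holomorphic
map with $\psi^{-1}(\infty)=E$.

\smallskip
\noindent{\em Step 4: pushing the boundary away.}
Let $L=Y\cap\pi^{-1}(\overline D)$, and choose a Stein open set $Y_0\Subset Y$ containing the
compact set $A=L\cup\Sigma_*\cup\Delta_*$. In view of \eqref{eq:avoid}, there is
$\epsilon'\in(0,\epsilon/2)$ such that the $\epsilon'$-neighbourhoods in $\C^3$ of the compact
sets $\overline Y_0$, $L$, and $E\cap\overline Y_0$ are contained in the open sets
\[
	X\setminus\pi^{-1}(\Gamma),\qquad \pi^{-1}(W_0\setminus Q_a),\qquad\text{and}\qquad \pi^{-1}(B),
\]
respectively. Theorem \ref{th:deep} gives an $\epsilon'$-replacement $(W',p_*)$ of $(Y_0,A)$
such that $p_*^{-1}(A)$ is $2$-deep in $W'$. Set
\[
	p=\pi\circ p_*,\qquad \phi'=\psi\circ p_*,\qquad
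	\Delta'=p_*^{-1}(\Delta_*),\qquad \Sigma=p_*^{-1}(\Sigma_*).
\]
Then $(W',p)$ is an $\epsilon$-replacement of $(W,\overline D)$. The closed disc $\Delta'$ is
$\Oscr(W')$-convex, contains a pole of $\phi'$, and has its boundary in $K'=p^{-1}(K)$. The closed
disc $\Sigma$ contains no pole of $\phi'$, and it satisfies (b) and (c) by Step 2.

Let $H$ be the set of points of $W'$ at intrinsic distance $\le1$ from
$p^{-1}(\overline D)=p_*^{-1}(L)$. It is compact since $p_*^{-1}(A)$ is $2$-deep. By the choice
of $\epsilon'$ and \eqref{eq:far}, every path in $W'$ from $p^{-1}(\overline D)$ to a pole of
$\phi'$ has length $>2$. Hence, the connected compact set $H\cup\Sigma$ lies in
$W'\setminus\phi'^{-1}(\infty)$. This manifold is Stein, because the graph of $\phi'$ over it
is closed in $W'\times\C$. It therefore has a relatively compact connected Stein open
subset $D'$ containing $H\cup\Sigma$. Then $(W',D',K',\phi',\Delta')$ is a marked surface and (a)
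holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:surface}]
We may assume that $A$ is nonempty and $\Oscr(W)$-convex. Choose $q\in W\setminus A$ and
$f\in\Oscr(W)$ with $f(q)=1$ and $|f|<1$ on $A$, and set $\phi_1=1/(f-1)$. In a chart around
$q$, take a closed linear disc $\Delta_1$ centred at $q$ with $f\ne1$ on $b\Delta_1$. We
choose it inside a compact $\Oscr(W)$-convex subset of the chart, so that it is $\Oscr(W)$-convex
by the Oka--Weil theorem. Pick open neighbourhoods $K_1\Subset K^+\Subset\{f\ne1\}$ of
$b\Delta_1$ such that $K^+$ deformation retracts onto $b\Delta_1$. The connected Stein manifold
$\{f\ne1\}$ has a relatively compact connected Stein open subset $D_1\supset A\cup K^+$.
With $W_1=W$, we get a marked surface $(W_1,D_1,K_1,\phi_1,\Delta_1)$.

Applying Lemma \ref{lem:main} inductively, with numbers $\epsilon_j>0$ to be specified, we obtain
marked surfaces $(W_j,D_j,K_j,\phi_j,\Delta_j)$, maps $p_j:W_{j+1}\to W_j$, and closed discs
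$\Sigma_j\subset D_{j+1}$. Identifying $D_j$ with $p_j^{-1}(D_j)$, we have
$D_1\Subset D_2\Subset\cdots$. Let $\Omega=\bigcup_jD_j$ be the resulting abstract connected
complex surface. From now on, closures are taken in $\Omega$. Denote by $F_j:D_j\to\C^3$ the
embedding of $D_j$ as a subset of $W_j$. On $D_j$ we have $p_j\circ F_{j+1}=F_j$, and hence
$|F_{j+1}-F_j|<\epsilon_j$. For $j\ge2$, condition (a) in Lemma \ref{lem:main} gives a compact set
$H_j\subset D_j$ which contains $\overline D_{j-1}$ and all paths in $D_j$ starting there whose
$F_j$-images have length $\le1$.

We take $\epsilon_1<\epsilon/2$. For $j\ge2$, the number $\epsilon_j$ is chosen after the $j$-th
marked surface has been constructed, and so small that the following conditions hold.
\begin{enumerate}[\rm (1$_j$)]
\item $\epsilon_j<\epsilon_{j-1}/2$.
\item Every holomorphic map $F:D_j\to\C^3$ with $|F-F_j|\le2\epsilon_j$ is injective on $H_j$ and
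satisfies $|dF(v)|\ge\frac12|dF_j(v)|$ for all tangent vectors $v$ at points of $H_j$.
\item $5\epsilon_j<\dist\bigl(F_j(\overline D_{j-1}),\,W_j\setminus F_j(D_j)\bigr)$.
\end{enumerate}
Condition (2$_j$) can be met by the Cauchy estimates. The Euclidean distance in (3$_j$) is positive
because $F_j(D_j)$ is a relatively open neighbourhood of the compact set
$F_j(\overline D_{j-1})$ in $W_j\subset\C^3$.

The maps $F_j$ converge to a holomorphic map $F:\Omega\to\C^3$ with $|F-F_j|\le2\epsilon_j$ on
$D_j$. By (2$_j$), $F$ is an injective immersion. For $y\in\Omega$, set
\[
	y_j=p_j\circ\cdots\circ p_{k-1}(F_k(y))\in W_j,
\]
where $k>j$ is any index with $y\in D_k$. This point does not depend on $k$, and letting
$k\to\infty$ gives $|F(y)-y_j|\le2\epsilon_j$. In particular, $M=F(\Omega)$ lies in the
$\epsilon$-neighbourhood of $W$.

We claim that $F$ is a homeomorphism onto $M$. For every $i$, each point of $F_i(D_i)$ has exactly
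one preimage under $p_i$. So $y_j\in F_j(D_j)$ implies that $y\in D_j$. By (3$_j$), it follows that
\[
	|F(y)-F(x)|>\epsilon_j\quad\text{for all $x\in D_{j-1}$ and $y\in\Omega\setminus D_j$.}
\]
Thus, if $F(x_i)\to F(x)$ with $x\in D_{j-1}$, then $x_i$ eventually lies in the compact set
$\overline D_j$, and $x_i\to x$ since $F$ is injective. This proves the claim, so $M$ is a complex
submanifold of $\C^3$ biholomorphic to $\Omega$. Properties (i) and (ii) are now clear.

Let $\gamma:[0,1)\to\Omega$ be a divergent path. For all large $j$, let $t_j>0$ be the first
time at which $\gamma$ leaves $D_j$. The arc $\gamma|_{[t_{j-1},t_j)}$ lies in $D_j$, starts in
$\overline D_{j-1}$, and leaves $H_j$. Hence, it has an initial subarc whose $F_j$-image has
length $1$, and this subarc lies in $H_j$. By (2$_j$), its $F$-image has length $\ge1/2$. Summing
over $j$ shows that $F\circ\gamma$ has infinite length. So $M$ is complete.

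It remains to prove (iii). We have $b\Sigma_j\subset K_1$ and $\Sigma_j\not\subset D_j$ for all $j$.
Every compact subset of $\Omega$ lies in some $D_j$, so $\Omega$ has escaping discs. The loop
$b\Sigma_1$ is homotopic in $K_1$ to $b\Delta_1$, which generates $\pi_1(K^+)$, and it bounds a disc
in $\Omega$. Hence, the universal covering $\widetilde\Omega\to\Omega$ has a continuous section
$\lambda$ over $K^+$. Lift $\Sigma_j$ to a closed disc in $\widetilde\Omega$ having one boundary point
in $\lambda(K_1)$. By uniqueness of path lifting, its whole boundary lies in the compact set
$\lambda(\overline K_1)$. The union of the lifted discs is not relatively compact, since its
projection to $\Omega$ is not. Thus, $\widetilde\Omega$ has escaping discs as well.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:curvature}}\label{sec:proofs}

To pass to higher dimensions we use the following result of Alarc\'on and Forstneri\v c
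\cite[Remark 2.4]{AF2024}: for $m>1$ there is a holomorphic function $f:\B^m\to\C$ without critical
points which is unbounded on every divergent path of finite length in $\B^m$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:surface}, applied to $W=\B^2\times\{0\}$, gives a connected bounded complete surface
$M_2\subset\C^3$ such that $M_2$ and its universal covering have escaping discs. This settles the
case $n=2$.

Let $n>2$, and take $f$ as above on $\B^{n-1}$, with $f(0)=0$. Since $f$ is noncritical, there are
$\theta>0$ and a holomorphic map $g:\theta\D\to\B^{n-1}$ with $f\circ g=\mathrm{Id}$. After a dilation
we may assume that $M_2\subset\theta\B^3$. Consider the submersion
\[
	h:\C^2\times\B^{n-1}\to\C^3,\qquad h(x_1,x_2,y)=(x_1,x_2,f(y)).
\]
Then $h^{-1}(M_2)$ is a bounded complex hypersurface in $\C^{n+1}$. The map
$\iota(x)=(x_1,x_2,g(x_3))$ embeds $M_2$ into it, and $h\circ\iota=\mathrm{Id}$. Let $M_n$ be the
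component of $h^{-1}(M_2)$ containing $\iota(M_2)$. Since $\iota$ has a continuous left inverse, it takes
escaping discs in $M_2$ to escaping discs in $M_n$.

Let $\gamma:[0,1)\to M_n$ be a path of finite length. Its $y$-component has finite length, and $f$ is
bounded along it. By the choice of $f$, this component converges to a point of $\B^{n-1}$. Hence,
$h\circ\gamma$ has finite length, and it converges to a point of $M_2$ because $M_2$ is complete.
It follows that $\gamma$ converges to a point of $M_n$, so it is not divergent. Thus, $M=M_n$ is
complete and satisfies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curvature}]
Let $\widetilde M_n$ be the universal covering of $M_n$. The covering map is a complete bounded
holomorphic immersion of $\widetilde M_n$ into $\C^{n+1}$. We know that $\widetilde M_2$ has escaping
discs. For $n>2$, the maps $\iota$ and $h|_{M_n}$ lift to holomorphic maps
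$\widetilde M_2\to\widetilde M_n\to\widetilde M_2$ whose composition is the identity. So
$\widetilde M_n$ has escaping discs too, and it is not holomorphically convex.

The metric is obtained as in Broder and Gaussier \cite{BroderGaussier2026}. Take an open ball in
$\C^{n+1}$ containing the closure of $M_n$. Its Bergman metric is comparable to the Euclidean
metric on this compact set, so it pulls back to a complete K\"ahler metric on $\widetilde M_n$.
The holomorphic bisectional curvature of the Bergman metric of the ball is bounded above by a
negative constant, and by the Gauss equation it does not increase on passing to a complex
submanifold. A constant multiple of the pulled back metric therefore has bisectional curvature
$\le-1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Alarcon2022}
A.~Alarc\'on.
\newblock The {Y}ang problem for complete bounded complex submanifolds: a survey.
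\newblock arXiv:2212.08521, 2022.

\bibitem{AF2013}
A.~Alarc\'on and F.~Forstneri\v{c}.
\newblock Every bordered {R}iemann surface is a complete proper curve in a ball.
\newblock {\em Math. Ann.}, 357(3):1049--1070, 2013.

\bibitem{AF2024}
A.~Alarc\'on and F.~Forstneri\v{c}.
\newblock Complete nonsingular holomorphic foliations on {S}tein manifolds.
\newblock {\em Mediterr. J. Math.}, 21, 2024.

\bibitem{AGL2019}
A.~Alarc\'on, J.~Globevnik, and F.~J. L\'opez.
\newblock A construction of complete complex hypersurfaces in the ball with control on the topology.
\newblock {\em J. Reine Angew. Math.}, 751:289--308, 2019.

\bibitem{BroderGaussier2026}
K.~Broder and H.~Gaussier.
\newblock Curvature of hyperbolic complex manifolds.
\newblock arXiv:2606.05452, 2026.

\bibitem{Drinovec2015}
B.~Drinovec~Drnov\v{s}ek.
\newblock Complete proper holomorphic embeddings of strictly pseudoconvex domains into balls.
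\newblock {\em J. Math. Anal. Appl.}, 431(2):705--713, 2015.

\bibitem{Fornaess1976}
J.~E. Forn{\ae}ss.
\newblock An increasing sequence of {S}tein manifolds whose limit is not {S}tein.
\newblock {\em Math. Ann.}, 223(3):275--277, 1976.

\bibitem{Fornaess1977}
J.~E. Forn{\ae}ss.
\newblock 2 dimensional counterexamples to generalizations of the {L}evi problem.
\newblock {\em Math. Ann.}, 230(2):169--173, 1977.

\bibitem{Forstneric2017E}
F.~Forstneri\v{c}.
\newblock {\em Stein manifolds and holomorphic mappings}, volume~56 of
{\em Ergebnisse der Mathematik und ihrer Grenzgebiete. 3. Folge}.
\newblock Springer, Cham, second edition, 2017.

\bibitem{Globevnik2015}
J.~Globevnik.
\newblock A complete complex hypersurface in the ball of {$\mathbb C^N$}.
\newblock {\em Ann. of Math. (2)}, 182(3):1067--1091, 2015.

\bibitem{Globevnik2016}
J.~Globevnik.
\newblock Holomorphic functions unbounded on curves of finite length.
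\newblock {\em Math. Ann.}, 364(3-4):1343--1359, 2016.

\bibitem{Grauert1956}
H.~Grauert.
\newblock Charakterisierung der {H}olomorphiegebiete durch die vollst\"andige {K}\"ahlersche {M}etrik.
\newblock {\em Math. Ann.}, 131:38--75, 1956.

\bibitem{GreeneWu1971}
R.~E. Greene and H.~Wu.
\newblock Curvature and complex analysis.
\newblock {\em Bull. Amer. Math. Soc.}, 77:1045--1049, 1971.

\bibitem{Griffiths1971}
P.~A. Griffiths.
\newblock Two theorems on extensions of holomorphic mappings.
\newblock {\em Invent. Math.}, 14:27--62, 1971.

\bibitem{Jones1979}
P.~W. Jones.
\newblock A complete bounded complex submanifold of {$\mathbb C^3$}.
\newblock {\em Proc. Amer. Math. Soc.}, 76(2):305--306, 1979.

\bibitem{KalimanZaidenberg1999}
S.~Kaliman and M.~Zaidenberg.
\newblock Affine modifications and affine hypersurfaces with a very transitive automorphism group.
\newblock {\em Transform. Groups}, 4(1):53--95, 1999.

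\bibitem{Mohsen2022}
J.-P. Mohsen.
\newblock Construction of negatively curved complete intersections.
\newblock {\em Duke Math. J.}, 171(9):1843--1878, 2022.

\bibitem{Shiffman1971}
B.~Shiffman.
\newblock Extension of holomorphic maps into {H}ermitian manifolds.
\newblock {\em Math. Ann.}, 194:249--258, 1971.

\bibitem{Wold2010}
E.~F. Wold.
\newblock A long {$\mathbb C^2$} which is not {S}tein.
\newblock {\em Ark. Mat.}, 48(1):207--210, 2010.

\bibitem{Yang1977}
P.~Yang.
\newblock Curvatures of complex submanifolds of {$\mathbb C^n$}.
\newblock {\em J. Differential Geom.}, 12(4):499--511, 1977.

\bibitem{Yau1982}
S.-T. Yau.
\newblock Problem section.
\newblock In {\em Seminar on Differential Geometry}, volume 102 of {\em Ann. of Math. Stud.},
pages 669--706. Princeton Univ. Press, Princeton, NJ, 1982.

\end{thebibliography}

\end{document}
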